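# Dominant Fluctuations and Transverse Gap in Coupled Chains of Luttinger Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luttinger chains coupled by interchain hopping and forward scattering are studied. We prove correlation inequalities which fix the dominant order parameter of two chains for every hopping and every stable value of the interactions. They extend to any number of chains on a bipartite lattice. For two chains, any nonzero hopping is shown to separate the in phase and out of phase susceptibilities by an amount which diverges at low temperatures. For weak interaction, the transverse gap is derived together with its numerical prefactor.

## I. INTRODUCTION

Interacting electrons on a single chain form a Luttinger liquid, in which density wave and superconducting fluctuations compete [1]. In quasi-one-dimensional conductors, hopping between the chains decides which fluctuation survives at low temperatures. The simplest model of this competition consists of two chains with hopping $t$, intrachain forward scattering $g_2$ and interchain forward scattering $g_2'$. Even this model has no known exact solution.

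Finkel'stein and Larkin [2] found that the hopping generates a transverse gap. Schulz [3] identified the remaining gapless modes and the correlation exponents, and gave the gap with exponential accuracy. He also suggested that the same behavior holds at arbitrary coupling. Yoshioka and Suzumura [4] included $g_2'$. From a mean field treatment they obtained a phase diagram with four regions, in each of which the hopping removes a degeneracy between in phase and out of phase ordering. Later work treated general interactions and more chains by the renormalization group [5], and the excitations by integrable field theories [6]. These studies rely on weak interaction or weak hopping. To our knowledge, neither a proof of the phase diagram nor the prefactor of the gap has been given.

In the present paper we obtain three results.

1. The order parameter selected in Ref. [4] bounds all other $2k_F$ density wave and pair correlations at every distance, time and temperature, for arbitrary hopping and coupling. For repulsive interactions the statement extends to $N$ chains, together with a power law lower bound.
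2. For two chains and every $t\neq0$, the difference between the two formerly degenerate susceptibilities diverges as $T\to0$.
3. For weak interaction the transverse gap is
$$
M\simeq\frac{4\sqrt e}{\pi}\,t\,|g_2-g_2'|\,\exp\Big(-\frac{\pi}{2|g_2-g_2'|}\Big).
$$

The first two results involve no approximation. Their method comes from Weingarten's inequalities in QCD [7], the extension of these to finite isospin density [8], and Lieb's spin reflection positivity [9]. Here the two reflected halves are the right-going and left-going electrons. The third result is an asymptotic field theoretical derivation and is not a mathematical proof. It adapts the matching method of Refs. [10,11] and uses the Bethe ansatz mass formula of Ref. [12].

The model and its representations are given in II. The gap, the dominant states and the susceptibilities are treated in III. The scope of the results is discussed in IV.

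## II. MODEL AND REPRESENTATIONS

### A. Model Hamiltonian

We set $v_F=1$ and consider $N$ chains of length $L$,
$$
{\cal H}=\sum_{k,p,\sigma}\sum_{i,j}(pk\,\delta_{ij}-t_{ij})\,a^\dagger_{k,p,\sigma,i}a_{k,p,\sigma,j}
+\frac{2\pi}{L}\sum_{q\neq0}w_q\sum_{i,j}g_{ij}\,\rho_{+,i}(q)\rho_{-,j}(-q).
\tag{2.1}
$$
Here $p=\pm$ is the branch, $\sigma$ the spin, and $k\in(2\pi/L)(\mathbb Z+\frac12)$ is measured from $pk_F$. The density is $\rho_{p,i}(q)=\sum_{k,\sigma}a^\dagger_{k+q,p,\sigma,i}a_{k,p,\sigma,i}$. The cutoff $w_q\in[0,1]$ is even, equals 1 for $|q|\le1/\alpha$, and vanishes for $|q|\ge2/\alpha$.

The matrices $t_{ij}$ and $g_{ij}$ are real and symmetric. The hopping is bipartite: there are signs $\epsilon_i=\pm1$ with $\epsilon_i\epsilon_jt_{ij}=-t_{ij}$. All rows of $g$ have the same sum $g_+$. We assume $\|g\|<1/2$, which is the usual stability condition of the Luttinger model [13].

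The model of Ref. [4] has $N=2$, $t_{12}=t>0$, $g_{11}=g_{22}=g_2$, $g_{12}=g_2'$ and $\epsilon=(1,-1)$. In this case we write $g_\pm=g_2\pm g_2'$, and $\lambda^{x,y,z}$ denote the Pauli matrices for the chain index.

Let $\psi_{p,\sigma,i}(x)=L^{-1/2}\sum_ke^{ikx}a_{k,p,\sigma,i}$. The general density wave and pair operators are
$$
DW_A=\sum_{i,j}\epsilon_iA_{ij}\,\psi^\dagger_{-,\sigma',i}\psi_{+,\sigma,j},\qquad
S_A=\sum_{i,j}\epsilon_iA_{ij}\,\psi_{-,\sigma',i}\psi_{+,\sigma,j},
\tag{2.2}
$$
where $A$ is any matrix. We define $C[O](r)=\langle O(x,\tau)O^\dagger(0,0)\rangle$ for $r=(x,\tau)$ and $0<\tau<\beta=1/T$. The out of phase and in phase intrachain density waves correspond to $A=1$ and $A={\rm diag}(\epsilon_i)$. Their correlation functions are denoted by $C_{\rm out}$ and $C_{\rm in}$.

### B. Phase representation

Write $g_{ij}=g^\perp_{ij}+g_+/N$. The total density $\sum_i\rho_{p,i}(q)$ commutes with the hopping and with the interaction $g^\perp$. The total charge therefore separates as a free boson, with
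$$
\eta_q=\sqrt{\frac{1-2g_+w_q}{1+2g_+w_q}},\qquad u_q=\sqrt{1-4g_+^2w_q^2},\qquad \eta\equiv\eta_{q\to0}.
$$
Each operator in Eq. (2.2) is an exponential of this boson times an operator of the remaining modes. The Gaussian average over the boson gives
$$
C[DW_A]\big|_g=F_+\,C[DW_A]\big|_{g^\perp},\qquad C[S_A]\big|_g=F_-\,C[S_A]\big|_{g^\perp},
\tag{2.3}
$$
$$
\ln F_\pm=\frac{2\pi}{NL}\sum_{q>0}\frac{D_q(1)-\eta_q^{\pm1}D_q(u_q)}{q},\qquad
D_q(u)=\frac{\cosh\frac{\beta uq}{2}-\cos qx\,\cosh uq(\frac\beta2-\tau)}{\sinh\frac{\beta uq}{2}}\ge0 .
$$
Let $L\to\infty$, $\alpha\le\tau\le\beta/2$ and $|x|\le R\tau$ with $R$ fixed. Then $D_q=O(q\tau)$ for $q\tau<1$, and $D_q-1$ is exponentially small for $q\tau>1$. Up to factors bounded above and below, we thus have
$$
F_\pm\sim(\tau/\alpha)^{(1-\eta^{\pm1})/N}.
\tag{2.4}
$$

For $N=2$ the remaining modes are described exactly by two triplets of Majorana fields $\chi^a_p$ and $\xi^a_p$ [6,14], normalized by $\{\xi(x),\xi(y)\}=\delta(x-y)$. The spin triplet $\chi^a_p$ is free. The needed identities are
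$$
J^a_p\equiv\tfrac12\psi^\dagger_p\lambda^a\psi_p=-\tfrac i2\varepsilon_{abc}\xi^b_p\xi^c_p,\qquad
\psi^\dagger_p\sigma^a\lambda^b\psi_p=2i\chi^a_p\xi^b_p .
\tag{2.5}
$$
The transverse Hamiltonian is
$$
{\cal H}_\perp={\cal H}_0[\xi]-2t\int dx\,(J^x_++J^x_-)+4\pi g_-\int dx\,J^z_+\tilde J^z_- ,
\tag{2.6}
$$
where ${\cal H}_0$ is the kinetic energy and $\tilde J$ is $J$ smeared with $w_q$.

### C. Auxiliary field representation

Suppose that $g$ is positive semidefinite. For $N=2$ this means $g_2\ge|g_2'|$. Introduce
$$
b_{\sigma,i}(x)=\psi_{+,\sigma,i}(x),\qquad d_{\sigma,i}(x)=\epsilon_i\psi^\dagger_{-,\sigma,i}(x).
$$
Appendix A shows that thermal averages are averages ${\rm E}[\cdots]$ over an auxiliary field with a *positive* weight. In each configuration $b$ and $d$ are independent free Fermions, and the propagators of $d$ are the complex conjugates of those of $b$. The latter do not depend on spin. We denote them by
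$$
G_{ij}=\langle b_i(r)b^\dagger_j(0)\rangle_{\rm aux},\qquad G'_{ij}=\langle b^\dagger_i(r)b_j(0)\rangle_{\rm aux}.
$$
Wick's theorem gives, for all $\sigma$ and $\sigma'$,
$$
C[DW_A]={\rm E}\,{\rm tr}(AGA^\dagger G^\dagger),\qquad C[S_A]={\rm E}\,{\rm tr}(AGA^\dagger G'^\dagger).
\tag{2.7}
$$
Particle-hole symmetry gives
$$
{\rm E}|G'_{ij}|^2={\rm E}|G_{ij}|^2 .
\tag{2.8}
$$

## III. PROPERTIES AT LOW TEMPERATURES

### A. Excitation spectrum

We take $N=2$ and allow $n$ spin components, so that the $J^a_p$ are SU(2) currents of level $n$. We consider the limit in which $g_-$, $\alpha t$ and $g_-^2\ln(1/\alpha t)$ all tend to zero. The splitting of the Fermi wavenumbers is then $q_0=2t$. The gapped excitations are kinks [6,12], and we show that their mass is
$$
M\simeq\frac8\pi\,\Gamma\Big(1+\frac n2\Big)\Big(\frac{\sqrt e\,|g_-|}{2}\Big)^{n/2}\,t\;e^{-\pi/2|g_-|}.
\tag{3.1}
$$
The sign $\simeq$ means here that the ratio tends to one. For electrons ($n=2$) this is the formula quoted in I. For spinless Fermions the factor multiplying the exponential is $(8|g_-|/\pi)^{1/2}e^{1/4}\,t$.

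As a probe, we give the two branches different hoppings, $2t_\pm=q_0\pm h$. Each hopping is removed by an $x$-dependent rotation about the $x$ axis of chain space. With $I_p=J^z_p-iJ^y_p$, the interaction becomes
$$
\pi g_-\int dx\,\big(e^{-2ihx}I_+I_-+e^{-2iq_0x}I_+I_-^\dagger+{\rm h.c.}\big).
\tag{3.2}
$$
The second term is the misfit term, which was dropped in Ref. [4]. We keep it, since it determines the prefactor.

For $h\gg M$ both terms oscillate and the transverse boson is gapless. Let $K(h)$ be its Luttinger parameter, normalized so that $I_+I_-$ has dimension $2-y$ with
$$
y=2(1-K)/n .
$$
We use the physical quantity $y(h)$ as the running coupling. Second order perturbation theory, Eq. (B1) with $K=1$ and $\kappa=n|g_-|/4\pi$, gives
$$
y(h)=\frac{g_-^2}{2\pi}\int\frac{d^2r}{r^2}\big(e^{2ihx}-e^{2iq_0x}\big)=g_-^2\ln\frac{q_0}{h}.
\tag{3.3}
$$
The two contributions have opposite signs because the two terms of Eq. (3.2) contain mutually dual phases. The short distance cutoff cancels between them. There is no third order correction, since $g_-\to-g_-$ is the unitary transformation $\psi_-\to\lambda^x\psi_-$.

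For $h\ll q_0$ two couplings remain, namely $K$ and the amplitude of $I_+I_-$. Hence $y$ obeys an autonomous second order equation in $\ell=-\ln h$. We count $y$ as a first order quantity and $y'=dy/d\ell$ as a second order one. Through fourth order the equation is
$$
y''=2yy'+\zeta\,y'^2,\qquad \zeta=-3n/2 .
\tag{3.4}
$$
Indeed, $y'=0$ is a line of fixed points, and near it $y'\propto h^{-2y}$. This fixes all terms of degree zero and one in $y'$. The value of $\zeta$ follows by inserting the universal two-loop flow on the isotropic line, $y'=y^2-ny^3/2$ [15].

To this order Eq. (3.4) has the first integral
$$
y'=y^2+s+\zeta\,(y^3/3+sy).
\tag{3.5}
$$
For either sign of the constant $s$, the solution in the range $|s|^{1/2}\ll y\ll1$ is
$$
\ln\frac{\Lambda}{h}=-\frac1y+\frac n2\ln y+o(1),
\tag{3.6}
$$
which defines a scale $\Lambda$.

Equation (3.3) selects the trajectory with $s=g_-^2$ which extrapolates to $y=0$ at $h=q_0$. Integration of Eq. (3.5) gives
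$$
\ln\frac{q_0}{h}=\frac1{|g_-|}\arctan\frac{y}{|g_-|}+\frac n4\ln\Big(1+\frac{y^2}{g_-^2}\Big)+\frac n2\,\frac{y^2}{y^2+g_-^2}.
\tag{3.7}
$$
The omitted orders of Eq. (3.4) change the right hand side by $O(y)+O(g_-)$. The corrections to $s$ and to the velocities are of relative order $g_-^2$, and change it by $O(g_-)$. Comparison with Eq. (3.6) yields
$$
\Lambda\simeq q_0\,(|g_-|/e)^{n/2}\,e^{-\pi/2|g_-|}.
\tag{3.8}
$$

At any fixed small $y$, the trajectory approaches the isotropic one as $s\to0$ from either side. The ratio $\Lambda/M$ therefore tends to its isotropic value. This value is calculated in Appendix B:
$$
\frac\Lambda M=\frac{\pi\,2^{n/2}e^{-3n/4}}{4\,\Gamma(1+n/2)} .
\tag{3.9}
$$
Equations (3.8) and (3.9) give Eq. (3.1). Its exponent agrees with Refs. [2,3], whereas the mean field gap equations of Ref. [4] give $1/\sqrt2$ in place of $\pi/2$.

### B. Possible states

From here on the strengths of the hopping and of the interaction are arbitrary, and the electrons have two spin components. Let $g$ be positive semidefinite. Then for every $N$, $L$, $T$, $r$ and $A$,
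$$
\big|C[DW_A]\big|\le\|A\|^2\,C_{\rm out},
\tag{3.10}
$$
$$
\big|C[S_A]\big|\le\|A\|^2\,\frac{F_-}{F_+}\,C_{\rm out},
\tag{3.11}
$$
where $\|A\|$ is the operator norm. Moreover, as $L\to\infty$,
$$
C_{\rm out}\ge N\,F_+\,|{\cal G}_0|^2,\qquad {\cal G}_0(r)=\frac{T}{2\sin\pi T(\tau-ix)} .
\tag{3.12}
$$
Lower bounds for $L\to\infty$ always refer to the limit inferior.

To prove these inequalities, it suffices by Eq. (2.3) to treat the interaction $g^\perp$. This matrix is again positive semidefinite, and it has $F_\pm=1$. By Eq. (2.7), $C_{\rm out}={\rm E}\|G\|_2^2$, where $\|G\|_2^2=\sum_{ij}|G_{ij}|^2$. For any matrix $X$,
$$
|{\rm tr}(AGA^\dagger X^\dagger)|\le\|A\|^2\|G\|_2\|X\|_2 .
$$
The choice $X=G$ proves Eq. (3.10). The choice $X=G'$, with the Schwarz inequality and Eq. (2.8), proves Eq. (3.11).

For Eq. (3.12) we use the spin density $m_0=\sum_ib^\dagger_{\uparrow,i}b_{\downarrow,i}$. Wick's theorem gives
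$$
\langle m_0^\dagger(r)m_0(0)\rangle={\rm E}\sum_{i,j}G_{ij}G'_{ij}.
\tag{3.13}
$$
By the Schwarz inequality and Eq. (2.8), the modulus of the right hand side is at most $C_{\rm out}$. The left hand side is not affected by the hopping or the interaction, and tends to $N{\cal G}_0^2$ (Appendix C). This proves Eq. (3.12).

Thus the out of phase density wave is dominant. Since $\eta_q\le1$ and $D_q\ge0$, we have $F_-/F_+\le1$. For $g_+>0$, Eq. (2.4) shows that every pair correlation is smaller than $C_{\rm out}$ by at least the power $\tau^{-(1/\eta-\eta)/N}$. The decay $r^{-2+(1-\eta)/N}$ was estimated in Ref. [3] by keeping only the total charge interaction. By Eq. (3.12) it is a lower bound for the full model.

For two chains, the whole $(g_2,g_2')$ plane is reached by two unitary transformations which leave the kinetic energy and the hopping invariant (compare the dualities in Ref. [6]):
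$$
\psi_-\to\lambda^x\psi_-:\ \ (g_+,g_-)\to(g_+,-g_-),\qquad
\psi_{-,i}\to\epsilon_i\psi^\dagger_{-,i}:\ \ (g_+,g_-)\to(-g_+,-g_-).
\tag{3.14}
$$
They map the pair of operators defining $C_{\rm out}$ and $C_{\rm in}$ as follows.

| Region | Dominant state | Operator | Partner at $t=0$ |
|---|---|---|---|
| $g_+\ge0,\ g_-\ge0$ | intrachain density wave, out of phase | $\psi_-^\dagger\lambda^z\psi_+$ | $\psi_-^\dagger\psi_+$ |
| $g_+\ge0,\ g_-\le0$ | interchain density wave, out of phase | $\psi_-^\dagger\lambda^y\psi_+$ | $\psi_-^\dagger\lambda^x\psi_+$ |
| $g_+\le0,\ g_-\le0$ | intrachain pairing, in phase | $\psi_-\psi_+$ | $\psi_-\lambda^z\psi_+$ |
| $g_+\le0,\ g_-\ge0$ | interchain pairing, in phase | $\psi_-\lambda^x\psi_+$ | $\psi_-\lambda^y\psi_+$ |

Equations (3.10)–(3.12) hold in each region for the transformed operators, with $|g_+|$ in place of $g_+$. The phase diagram of Ref. [4], including the position of its boundaries, is therefore exact at all couplings.

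At $g_+=0$ the product of the two transformations is a symmetry, which exchanges the first and fourth rows. Hence Eq. (3.11) is an equality for the interchain in phase pair. This pair is the leading superconducting fluctuation throughout $g_2\ge|g_2'|$.

### C. Susceptibilities

We define $\chi[O]=\int_\alpha^{\beta-\alpha}d\tau\int dx\,C[O]$, and keep $g$ positive semidefinite. By Eqs. (3.10) and (3.11), no Fourier component of any $C[DW_A]$ or $C[S_A]$ with $\|A\|\le1$ exceeds $\chi_{\rm out}$. In particular, the maximum stays at $2k_F$ however large the band splitting is.

For $L\to\infty$ and low temperatures we have
$$
\chi_{\rm out}\ge c\,(\alpha T)^{-(1-\eta)/N},
\tag{3.15}
$$
and, for two chains with any $t\neq0$,
$$
\chi_{\rm out}-\chi_{\rm in}\ge c\,(\alpha T)^{-(1-\eta)/2}.
\tag{3.16}
$$
Here $c$ denotes positive constants independent of $T$. For $g_+=0$ the powers are replaced by $\ln(1/\alpha T)$. By Eq. (3.14), the same splitting occurs in every row of the table.

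Equation (3.15) follows by integrating Eq. (3.12) over $|x|\le\tau\le\beta/2$ and using Eq. (2.4).

To prove Eq. (3.16), we first take $g_+=0$. Equation (2.7) gives
$$
C_{\rm out}-C_{\rm in}=2\,{\rm E}\big(|G_{12}|^2+|G_{21}|^2\big)\ge0 .
\tag{3.17}
$$
This vanishes at $t=0$, where $G$ is diagonal. For the spin density with transverse wavenumber $q_y=\pi$, $m_\pi=\sum_i\epsilon_ib^\dagger_{\uparrow,i}b_{\downarrow,i}$, the analogue of Eq. (3.13) gives
$$
\langle m_0^\dagger m_0\rangle-\langle m_\pi^\dagger m_\pi\rangle=2\,{\rm E}\big(G_{12}G'_{12}+G_{21}G'_{21}\big).
$$
By the Schwarz inequality and Eq. (2.8), the modulus of this expression is at most $C_{\rm out}-C_{\rm in}$.

Equation (2.5) gives $\langle m_\pi^\dagger m_\pi\rangle=2{\cal G}_0{\cal G}_\xi$, where ${\cal G}_\xi=\langle\xi^z_+(r)\xi^z_+(0)\rangle$ is the exact propagator of Eq. (2.6). Restoring $g_+$ by Eq. (2.3), we obtain
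$$
C_{\rm out}-C_{\rm in}\ge2F_+\,|{\cal G}_0|\,|{\cal G}_0-{\cal G}_\xi| .
\tag{3.18}
$$

The hopping necessarily moves a finite part of the spectral weight of $\xi^z_+$ away from the free dispersion. Appendix C shows that there are constants $c_0>0$ and $R$ such that
$$
\int_{|x|\le R\tau}dx\,|{\cal G}_0-{\cal G}_\xi|\ge\frac{c_0}{8}\qquad\text{for }\ \frac5t\le\tau\le\frac\beta2 .
\tag{3.19}
$$
In this range $|{\cal G}_0|\ge c/\tau$. Using Eq. (2.4), we find for large $\tau$
$$
\int dx\,(C_{\rm out}-C_{\rm in})\ge c\,\tau^{-1}(\tau/\alpha)^{(1-\eta)/2}.
$$
The integrand is nonnegative for all other $\tau$ by Eq. (3.17), so integration over $\tau$ proves Eq. (3.16). The proof also covers strong interactions for which the single particle hopping is an irrelevant perturbation.

Finally we consider the static charge and spin susceptibilities at small $q_x$ and $q_y=\pi$, which do not depend on $g_+$. Two features found in Ref. [4] by the mean field approximation are exact:
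$$
\chi_\rho(q_x,\pi)\big|_{g_-}\le\chi_\rho(q_x,\pi)\big|_{-g_-}\quad(g_->0),\qquad
\chi_\sigma(q_x,\pi)\big|_{g_-}=\chi_\sigma(q_x,\pi)\big|_{-g_-}.
\tag{3.20}
$$
Indeed, the first transformation in Eq. (3.14) reverses the sign of the cross term between the two branches and leaves the other terms unchanged. For the spin, the cross term vanishes because the spins of the two branches can be rotated independently. For the charge, let $n_p=\int dx\cos(q_xx)J^z_p$. In each auxiliary field, $\langle n_-\rangle_{\rm aux}$ is minus the complex conjugate of $\langle n_+\rangle_{\rm aux}$. For $g_->0$ the cross term is therefore a positive multiple of $-{\rm E}\,|\int d\tau\langle n_+\rangle_{\rm aux}|^2\le0$.

## IV. DISCUSSION

We have shown that the four regions found in Ref. [4] give the dominant two-Fermion order parameter at arbitrary coupling. We have also shown that the hopping removes the degeneracy in the divergent part of the susceptibilities. For repulsive interactions the dominance holds for any bipartite array. Positive semidefinite forward scattering alone therefore cannot make the pair correlations exceed the density wave correlation, however many chains are coupled.

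The inequalities also restrict the spectrum beyond weak coupling, if the usual bosonized description is assumed. Suppose that the transverse sector of two chains remained gapless, with a parameter $K$ as in III A. For $g_+=0$ and $g_->0$, $C_{\rm out}$ would decay as $r^{-(3+K)/2}$, and Eq. (3.12) would require $K\le1$. The operator $I_+I_-$, of dimension $1+K$, would then be relevant or marginal. The stable gapless region $K>1$ is thus excluded at every coupling. This supports the suggestion of Ref. [3], but it is not a proof that the gap is nonzero.

Equation (3.12) is an equality for $g^\perp=0$. It is weaker than the decay $r^{-(3+2\eta)/4}$ expected for two chains in the gapped regime [3]. That exponent, and the exponential decay of $C_{\rm in}$, are not proved here. Repulsive backward scattering and non-bipartite hopping also lie outside our argument. This restriction is consistent with the dominant pairing found in Hubbard ladders [3,5].

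## APPENDIX A: DERIVATION OF EQS. (2.7) AND (2.8)

We first keep only the states with $|k|\le k_c$, so that all operators are finite matrices. This amounts to restricting ${\cal H}$ to the subspace in which the deeper states are filled and the higher ones are empty. The interaction is bounded relative to the kinetic energy with coefficient $2\|g\|<1$, and the Luttinger model is recovered as $k_c\to\infty$. The Schwarz inequalities of III hold at each $k_c$ and hence in the limit.

Let $d_{k,\sigma,i}=\epsilon_ia^\dagger_{k,-,\sigma,i}$. Since $\epsilon_i\epsilon_jt_{ij}=-t_{ij}$, the quadratic Hamiltonian of $d$ equals that of $b$, which we call $H_b$, up to a constant. Furthermore,
$$
\rho_{-,i}(-q)=-\sum_{k,\sigma}d^\dagger_{k+q,\sigma,i}d_{k,\sigma,i},\qquad d(x)=L^{-1/2}\sum_ke^{-ikx}d_k .
$$
Let a bar denote complex conjugation in the occupation number basis. Let $\gamma_l\ge0$ and $f_l$ be the eigenvalues and real orthonormal eigenvectors of $g$. Then
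$$
{\cal H}=H_b\otimes1+1\otimes\bar H_b-\sum_{l,q}B_{lq}\otimes\bar B_{lq},\qquad
B_{lq}=\Big(\frac{2\pi w_q\gamma_l}{L}\Big)^{1/2}\sum_if_{l,i}\,\rho_{+,i}(q).
\tag{A1}
$$
For any matrix $B$ and $\delta>0$, expansion in powers of $z$ and $\bar z$ shows that
$$
e^{\delta B\otimes\bar B}=\int\frac{d^2z}{\pi}\,e^{-|z|^2}\;e^{\sqrt\delta zB}\otimes\overline{e^{\sqrt\delta zB}} .
\tag{A2}
$$

We insert Eq. (A2) into the Trotter formula on the intervals $(0,\tau)$ and $(\tau,\beta)$. The evolution becomes a Gaussian average of $U\otimes\bar U$, where $U$ is a product of exponentials of spin independent bilinears $b^\dagger b$. The weight of a configuration is the Gaussian factor times $|{\rm Tr}\,U|^2$. It is positive almost everywhere, because ${\rm Tr}\,U$ is an entire function of the variables $z$ which is nonzero at the origin. The symbol ${\rm E}$ denotes the normalized average, followed by the Trotter limit.

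Wick's theorem applies to each configuration. Since $DW_A=\sum A_{ij}d_ib_j$ and $S_A=\sum A_{ij}d_i^\dagger b_j$, the contractions are $G_{jl}\overline{G_{ik}}$ and $G_{jl}\overline{G'_{ik}}$, respectively. This gives Eq. (2.7).

With $O_i=d_ib_i$ we have ${\rm E}|G_{ij}|^2=\langle O_i(r)O_j^\dagger(0)\rangle$ and ${\rm E}|G'_{ij}|^2=\langle O^\dagger_i(r)O_j(0)\rangle$. The transformation $b_i(x)\to\epsilon_ib_i^\dagger(x)$, $d_i(x)\to\epsilon_id_i^\dagger(x)$ preserves ${\cal H}$ and sends $O_i$ to $-O_i^\dagger$. This gives Eq. (2.8).

## APPENDIX B: CALCULATION OF EQ. (3.9)

Without the misfit term, the transverse action is that of $Z_n$ parafermions plus
$$
\int d^2r\Big[\frac{n}{16\pi K}(\nabla\Phi)^2-\kappa\,(V+V^\dagger)\Big].
$$
Here $V\propto I_+I_-$ is $e^{i\Phi}$ times the product of the two parafermion currents. It is normalized by $\langle VV^\dagger\rangle=r^{-2(2-\nu)}$, with $\nu=2(1-K)/n$.

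The field $h$ couples to $(n/4\pi)\partial_x\Phi$ and produces a gradient $Q=2Kh$. In a uniform gradient, the action density to second order in $\kappa$ is
$$
{\cal E}({\bf Q})=\frac{nQ^2}{16\pi K}-\kappa^2\int d^2r\,e^{i{\bf Q}\cdot{\bf r}}\,r^{2\nu-4}.
$$
The effective parameter is given by the geometric mean of the two stiffnesses, $n/[8\pi K(h)]=({\cal E}_{xx}{\cal E}_{\tau\tau})^{1/2}$. Therefore
$$
y(h)-\nu=\frac{8\pi K^2\kappa^2}{n^2}\int d^2r\,e^{2iKhx}\,r^{2\nu-2}
=8K^2\Big(\frac{\pi\kappa}{n}\Big)^2\gamma(\nu)\,(Kh)^{-2\nu},
\tag{B1}
$$
where $\gamma(\nu)=\Gamma(\nu)/\Gamma(1-\nu)$.

For $\nu>0$ the exact kink mass is given by Eq. (40) of Ref. [12], with $u=\nu/2$. The case $n=1$ is due to Zamolodchikov [11]. In our notation it reads
$$
\frac{\pi\kappa}{n}\,\gamma(\nu/2)=X^\nu,\qquad
X=\frac{\pi M\,\Gamma(1/\nu)}{4\,\Gamma(1/\nu-n/2)\,\Gamma(1+n/2)} .
\tag{B2}
$$
For small $\nu$ we have $\gamma(\nu)/\gamma(\nu/2)^2=(\nu/4)[1+O(\nu^3)]$ and $K=1-n\nu/2$. Equations (B1) and (B2) then give, for $h\to\infty$,
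$$
\frac1{2\nu}\ln\frac{y-\nu}{2\nu}=\ln\frac{\pi M}{4\Gamma(1+n/2)\,h}-\frac n2\ln\nu-\frac n2+O(\nu).
\tag{B3}
$$

On the other hand, the trajectory of Eq. (3.5) which starts at $y=\nu$ satisfies
$$
y'=y^2-\nu^2-\frac n2(y-\nu)^2(y+2\nu).
$$
Its solution, with the integration constant fixed by Eq. (3.6), is
$$
\ln\frac\Lambda h=\frac1{2\nu}\ln\frac{y-\nu}{y+\nu}+\frac n2\Big[\ln(y+\nu)-\frac{\nu}{y+\nu}\Big].
\tag{B4}
$$
Letting $y\to\nu$ and inserting Eq. (B3), we obtain Eq. (3.9). The terms in $\ln\nu$ cancel, which confirms the value of $\zeta$.

An independent check is available at large $n$. Let $u$ and $v$ be $n/4$ times the longitudinal and transverse couplings in Eq. (22) of Ref. [15]. That flow conserves $(u^2-v^2)/[(1-u)^2(1-v^2)]$. Starting from $u=0$ and $v=v_0=n|g_-|/4\ll1$, it reaches the strong coupling point $u=1$ at
$$
\ell\simeq\frac n4\int_0^1\frac{(1+u)^2\,du}{u^2+v_0^2(1-u)^2}\simeq\frac{\pi}{2|g_-|}-\frac n2\ln v_0+\frac n4 .
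$$
By Stirling's formula, this equals $\ln(q_0/M)$ from Eq. (3.1) up to $O(\ln n)$.

## APPENDIX C: SPIN CORRELATION FUNCTIONS

We first consider $q_y=0$. The operator $m_0(q)=\sum_{k,i}b^\dagger_{k+q,\uparrow,i}b_{k,\downarrow,i}$ commutes with the hopping and with every $\rho_{p,i}$. Hence $[{\cal H},m_0(q)]=q\,m_0(q)$. We also have
$$
[m_0^\dagger(q),m_0(q)]=\frac{NqL}{2\pi}-2s^z,
$$
where $s^z$ is the total spin of the right-going electrons and $\langle s^z\rangle=0$. Thus, for $q\ne0$,
$$
\langle m_0^\dagger(q)m_0(q)\rangle=\frac{NqL/2\pi}{1-e^{-\beta q}} .
$$

The term with $q=0$ contributes $2\langle(s^z)^2\rangle/L^2$ to the correlation function. The shift $k\to k+2\pi\sigma/L$ of the right-going electrons changes $s^z$ by $N$ and leaves ${\cal H}-2\pi(s^z)^2/NL$ invariant. The distribution of $s^z$ is therefore Gaussian within each class modulo $N$, and $\langle(s^z)^2\rangle=O(L)$. For $L\to\infty$, the sum over $q$ gives $\langle m_0^\dagger(r)m_0(0)\rangle=N{\cal G}_0^2$.

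Next we prove Eq. (3.19). On a ring, the Majorana fields are periodic or antiperiodic and their parity is constrained. The terms of the trace containing a parity operator are exponentially small in $LT$, owing to the free fields. What remains is a positive mixture of boundary conditions, and the following estimates hold for each of them.

We use the scalar product $\langle\{X,Y^\dagger\}\rangle$, for which ${\cal L}X=[X,{\cal H}_\perp]-kX$ is Hermitian. Let $\mu_k(d\omega)$ be the spectral measure of the right-going mode $\xi^z_k$. It has total weight one. Equation (2.6) gives
$$
{\cal L}\xi^z_k=-2it\,\xi^y_k,\qquad
{\cal L}\xi^y_k=2it\,\xi^z_k+4\pi ig_-X_k,\qquad X_k=\frac1L\sum_{q\ne0}w_q\,\xi^x_{k-q}J_q ,
\tag{C1}
$$
where $J_q$ is the Fourier component of $J^z_-$. The second and fourth moments of $\omega-k$ therefore satisfy
$$
e_2=4t^2,\qquad e_4^{1/2}\le2t\,\big(2t+4\pi|g_-|\,\|X_k\|\big).
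\tag{C2}
$$

The current commutator gives
$$
\|X_k\|^2\le\frac1{L^2}\sum_{q\ne0}w_q^2\Big(\langle J_q^\dagger J_q\rangle+\frac{|q|L}{2\pi}\Big).
$$
Since $|g_-|<1/2$, we have ${\cal H}_\perp\ge c\,{\cal H}_0-O(L)$. Together with the convexity of $\ln Z$ in $\beta$, this implies $\langle{\cal H}_0\rangle=O(L)$ for $T\le1/\alpha$. Also, ${\cal H}_0\ge(\pi/L)\sum_{q\ne0}:\!J_q^\dagger J_q\!:$. Hence $e_4$ has an upper bound $\bar e_4$ independent of $k$, $L$ and $T$.

Let $P=\mu_k(|\omega-k|>t)$. The Schwarz inequality gives $e_2\le t^2+(e_4P)^{1/2}$, so that
$$
P\ge c_0\equiv9t^4/\bar e_4>0 .
\tag{C3}
$$

Since $\xi^z$ is Hermitian, $\mu_{-k}(\omega)=\mu_k(-\omega)$, and
$$
\int dx\,\cos kx\,({\cal G}_0-{\cal G}_\xi)=\Theta(k)-\int\mu_k(d\omega)\,\Theta(\omega),\qquad
\Theta(\omega)=\frac{\cosh\omega(\frac\beta2-\tau)}{2\cosh\frac{\beta\omega}2}.
\tag{C4}
$$
For $\tau\le\beta/2$ we have $\frac12e^{-|\omega|\tau}\le\Theta(\omega)\le\min(\frac12,e^{-|\omega|\tau})$. The right hand side of Eq. (C4) is therefore never below $-1/2$.

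Now let $\tau\ge5/t$ and $|k|\le k_0=c_0/4\tau$. The weight $P$ lies at $|\omega|>t/2$, where $\Theta\le1/8$. The right hand side of Eq. (C4) is then at least
$$
\frac12\Big(1-\frac{c_0}4\Big)-\frac{1-c_0}{2}-\frac{c_0}{8}=\frac{c_0}{4}.
$$

Finally we average Eq. (C4) over $k$ with the Fourier transform of $f(x)=\max(1-|x|/R\tau,\,0)$. This transform is a probability density whose weight in $|k|>k_0$ is at most $4/(\pi k_0R\tau)$. For $R=32/c_0^2$ that weight is less than $c_0/6$. It follows that
$$
\int dx\,f(x)\,({\cal G}_0-{\cal G}_\xi)\ge\frac{c_0}4-\frac34\cdot\frac{c_0}6=\frac{c_0}8 .
$$
Since $0\le f\le1$ and $f$ vanishes for $|x|>R\tau$, this proves Eq. (3.19).
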